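\documentclass[11pt, oneside]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{times}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Zarankiewicz's problem for semi-algebraic hypergraphs: a short proof]{A short proof of the Zarankiewicz bound for semi-algebraic hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do bounded the number of hyperedges in a $k$-partite $k$-uniform semi-algebraic hypergraph with no $K_{u,\dots,u}$, and Tidor and Yu removed the $\varepsilon$ from her exponents by multilevel polynomial partitioning. We give a short proof of Do's theorem, without the $\varepsilon$, for parts of arbitrary sizes lying on varieties of arbitrary dimensions. The vertices can always be moved into generic position. After that, the original partitioning theorem of Guth and Katz gives a scaling inequality, and applying it once for each part proves the theorem. For $k$ parts of $n\ge u$ points in $\R^d$ the bound is
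$$O\left(n^k(u/n)^{\frac{k}{(k-1)d+1}}\right),$$
with a constant independent of $u$.
\end{abstract}
\maketitle

\section{Introduction}

How many edges can an $m\times n$ bipartite graph have if it contains no $K_{u,u}$? This is Zarankiewicz's problem, and the classical upper bound, due to K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, is $O_u(mn^{1-1/u}+n)$. Graphs that come from real geometry are often much sparser, the model case being the Szemer\'edi--Trotter theorem \cite{ST} on points and lines. Fox, Pach, Sheffer, Suk and Zahl \cite{Fox} found a general form of this phenomenon. If the two parts lie in $\R^{d_1}$ and $\R^{d_2}$, and adjacency is decided by a bounded number of polynomial inequalities of bounded degree, then a $K_{u,u}$-free graph has
$$O\left(m^{\frac{d_1d_2-d_2}{d_1d_2-1}+\varepsilon}n^{\frac{d_1d_2-d_1}{d_1d_2-1}}+m+n\right)$$
edges. Do \cite{Do} extended their result to hypergraphs. The purpose of this paper is to give a simpler proof of her theorem.

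\subsection*{Semi-algebraic hypergraphs}
A set $S\subset\R^d$ is \emph{semi-algebraic with description complexity $t$} if
$$S=\{x:\Phi(f_1(x)\ge0,\dots,f_t(x)\ge 0)=1\}$$
for some Boolean function $\Phi$ and real polynomials $f_1,\dots,f_t$ of degree at most $t$. Let $k\ge2$ and $d_1,\dots,d_k\ge1$, and let $P_i\subset\R^{d_i}$ be finite sets, regarded as disjoint vertex classes. The hypergraph $H=(P_1,\dots,P_k,\E)$ is \emph{semi-algebraic with description complexity $t$} if $\E=S\cap(P_1\times\dots\times P_k)$ for such a set $S\subset\R^{d_1+\dots+d_k}$. It is \emph{$K_{u,\dots,u}$-free} if $\E$ contains no product $U_1\times\dots\times U_k$ with all $|U_i|=u$.

Without any geometric assumption, Erd\H{o}s \cite{Erdos} showed that a $K_{u,\dots,u}$-free hypergraph on $n$ vertices has $O(n^{k-1/u^{k-1}})$ hyperedges. In Do's bound the exponents depend on the dimensions instead of on $u$.

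\subsection*{Notation}
Write $[k]=\{1,\dots,k\}$, $\vec d=(d_1,\dots,d_k)$ and $\vec n=(n_1,\dots,n_k)$. Call a nonempty set $I\subset[k]$ \emph{admissible} if it is a singleton or if $d_i\ge2$ for all $i\in I$. In the first case put $R_{\{i\}}(\vec n)=n_i$, and in the second put
\begin{equation}\label{def-R}
R_I(\vec n)=\Big(\prod_{i\in I}n_i^{1/(d_i-1)}\Big)^{1/\sigma_I},\qquad\text{where }\ \sigma_I=|I|-1+\sum_{i\in I}\frac1{d_i-1}.
\end{equation}
The two definitions agree when both apply. Let
\begin{equation}\label{def-F}
F_{\vec d}(\vec n)=\sum_{I\text{ admissible}}\frac{n_1\cdots n_k}{R_I(\vec n)}.
\end{equation}
In the notation of \cite{Do}, the term indexed by $I$ is $E_{\vec d_I}(\vec n_I)\prod_{i\notin I}n_i$. Do's function $F^\varepsilon_{\vec d}$ is obtained from \eqref{def-F} by multiplying each term with $|I|\ge2$ by $\prod_{i\in I}n_i^\varepsilon$ and adding positive terms for the inadmissible sets. Thus $F_{\vec d}(\vec n)\le F^\varepsilon_{\vec d}(\vec n)$ when all $n_i\ge1$.

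\subsection*{Our results}
Call a finite set $P\subset\R^d$ \emph{generic} if, for every integer $s\ge1$, each nonzero polynomial of degree at most $s$ vanishes at fewer than $\binom{s+d}{d}$ points of $P$. We first observe that only generic sets need to be considered.

\begin{lem}\label{generic}
Every semi-algebraic hypergraph is isomorphic to one whose parts are generic, with the same dimensions $\vec d$ and the same description complexity.
\end{lem}

With this lemma we prove the following form of Do's theorem.

\begin{thm}[Main Theorem]\label{main}
Let $H=(P_1,\dots,P_k,\E)$ be a $K_{u,\dots,u}$-free semi-algebraic hypergraph with description complexity $t$, where $P_i\subset\R^{d_i}$ and $|P_i|=n_i\ge1$. Then
\begin{equation}\label{main-ineq}
|\E|=O_{t,k,\vec d}\left(u^kF_{\vec d}(\vec n/u)\right).
\end{equation}
If in addition each $P_i$ lies on an irreducible variety of degree at most $D$ and dimension $e_i\le d_i$, then $|\E|=O_{t,k,\vec d,D}\left(u^kF_{\vec e}(\vec n/u)\right)$, where $\vec e=(e_1,\dots,e_k)$.
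\end{thm}

The function $F_{\vec d}$ is nondecreasing in each variable, so $F_{\vec d}(\vec n/u)\le F^\varepsilon_{\vec d}(\vec n)$, and likewise for $\vec e$. Theorem \ref{main} therefore contains both statements of \cite[Theorem 1.7]{Do}.

\begin{remark}
\begin{itemize}
\item[(i)] Do's proof is an induction on $k$. Each step derives a weak bound from a packing lemma for set systems, and then improves it by polynomial partitioning on varieties, with further inductions on the dimension and on the number of points. Tidor and Yu \cite{TY} removed the $\varepsilon$. They also induct on $k$ and improve a weak bound, using a multilevel partition built on Walsh's polynomial method over varieties \cite{Walsh}. Tong \cite{Tong} deduced bounds of the same shape from a regularity lemma, but for $k\ge3$ that route gives $d_i+1$ in place of $d_i$.

Our proof needs no weak bound, no packing or regularity lemma, no partitioning on varieties, and no induction on $k$ or on the dimension. Inequality \eqref{main-ineq} uses only the Guth--Katz theorem in $\R^d$ and the standard count of cells, and both earlier proofs use these tools in equal or stronger forms. The statement about varieties follows from \eqref{main-ineq} by a textbook projection argument.

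\item[(ii)] Several ingredients come from earlier work. Partitioning a grid by a product of polynomials is Do's idea, and the scaling in Proposition \ref{scaling} is the one under which she observed her main term to be invariant. Rubin \cite[Theorem 1.4]{Rubin} perturbed the vertices to simplify his regularity lemma for relations that are \emph{assumed} to be stable under perturbation; see also Bukh and Vasileuski \cite{BV}. Lemma \ref{generic} says that this assumption costs nothing. It rests on shifting the defining polynomials by a small constant, a familiar device in counting sign patterns \cite{PR}. For $k=2$, partitioning first in the primal space and then in the dual is classical (see for example \cite{Chazelle}). Treating leftover points again at a coarser scale appears in Matou\v{s}ek's partition theorem \cite{Mat}.

\item[(iii)] If all $d_i=d$ and all $n_i=n\ge u$, then \eqref{main-ineq} becomes the bound in the abstract. Its exponent of $u$ equals that in the leading term of \cite[Theorem 1.6]{TY} for $k=2$, and is smaller for $k\ge3$. On the other hand, Tidor and Yu track the dependence on the degrees of the defining polynomials, which we do not.
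\end{itemize}
\end{remark}

\subsection*{Organization}
Section \ref{sec:prelim} states the results that we quote. Lemma \ref{generic} is proved in Section \ref{sec:generic} and Theorem \ref{main} in Section \ref{sec:main}. Sections \ref{sec:app} and \ref{sec:disc} contain brief applications and remarks.

\section{Preliminary}\label{sec:prelim}

\subsection{Milnor--Thom type results}
For a real polynomial $g$ in $d$ variables, let $Z(g)\subset\R^d$ be its zero set. The \emph{cells} of $g$ are the connected components of $\R^d\setminus Z(g)$.

\begin{thm}\label{cells}
Let $g$ and $f$ be nonzero polynomials on $\R^d$ of degrees at most $s$ and $t$ respectively, where $s\ge1$. Then $g$ has $O_d(s^d)$ cells, and $Z(f)$ meets $O_{d,t}(s^{d-1})$ of them.
\end{thm}

The first assertion is the Milnor--Thom bound. The two assertions are the cases $V=\R^d$ and $V=Z(f)$ of Solymosi and Tao \cite[Theorem A.2]{SolTao}; see also Barone and Basu \cite{BB}.

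\subsection{Polynomial partitioning}
We use the partitioning theorem in its usual form.

\begin{thm}[Guth and Katz {\cite[Theorem 4.1]{GK}}]\label{GK}
For every finite $P\subset\R^d$ and every $s\ge1$, there is a nonzero polynomial of degree at most $s$ each of whose cells contains $O_d(|P|/s^d)$ points of $P$.
\end{thm}

\subsection{Projections of semi-algebraic sets}
This subsection is needed only for the statement about varieties.

\begin{thm}[see {\cite[Chapters 5 and 11]{BPR}}]\label{proj}
Let $V\subset\R^d$ be semi-algebraic with description complexity $t$.
\begin{itemize}
\item[(a)] Every coordinate projection of $V$ is semi-algebraic with description complexity $O_{d,t}(1)$.
\item[(b)] If $\dim V\le e\le d$, then $V$ is a disjoint union of $O_{d,t}(1)$ semi-algebraic sets of description complexity $O_{d,t}(1)$, each of which is mapped injectively into $\R^e$ by some coordinate projection.
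\end{itemize}
\end{thm}

Part (a) is the Tarski--Seidenberg theorem. Part (b) is cylindrical decomposition: a cylindrical cell of dimension $e'$ projects injectively to the $e'$ coordinates in which it is a band rather than a graph.

As in \cite{Fox}, the degree of a real variety is that of its complexification. An irreducible complex variety of degree at most $D$ is cut out by polynomials of degree at most $D$ \cite[Proposition 3]{Heintz}. Summing the squares of their real and imaginary parts shows that its real points form a set of description complexity $2D$, to which Theorem \ref{proj} applies.

\section{Proof of Lemma \ref{generic}}\label{sec:generic}

Let $f_1,\dots,f_t$ and $\Phi$ define the hypergraph. Since the grid $P_1\times\dots\times P_k$ is finite, there is an $\eta>0$ such that no $f_l$ takes a value in $[-\eta,0)$ on it. At every grid point, $f_l+\eta$ is then nonzero, and it is positive exactly when $f_l\ge0$. So the polynomials $f_l+\eta$ and the function $\Phi$ define the same hypergraph, and by continuity they still do after any sufficiently small movement of the vertices.

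Move the vertices so that all their coordinates are algebraically independent over $\mathbb Q$. This can be done one coordinate at a time, since each step excludes only countably many values. Suppose that a nonzero polynomial of degree at most $s$ now vanishes at $N=\binom{s+d_i}{d_i}$ points of $P_i$. Then the $N\times N$ matrix of the monomials of degree at most $s$, evaluated at these points, is singular. But its determinant is a nonzero integer polynomial in the coordinates, because the $N!$ terms in its expansion are distinct monomials. This contradicts algebraic independence. \qed

\section{Proof of the main theorem}\label{sec:main}

Fix $t,k,\vec d$ and $u$. Until the last step, implied constants depend only on $t,k$ and $\vec d$. For a vector $\vec n$ of positive integers, let $\ex(\vec n)$ be the largest number of hyperedges in a $K_{u,\dots,u}$-free semi-algebraic hypergraph of description complexity $t$ with $P_i\subset\R^{d_i}$ and $|P_i|\le n_i$. Let $\delta(\vec n)=\ex(\vec n)/(n_1\cdots n_k)\le 1$ be the corresponding density. Splitting each $P_i$ into pieces of size at most $m_i$ gives
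\begin{equation}\label{split}
\ex(\vec n)\le\ex(\vec m)\prod_{i=1}^k\lceil n_i/m_i\rceil
\end{equation}
for any two such vectors $\vec n$ and $\vec m$.

\subsection*{Overview of the proof}
Suppose that one part grows by a factor $s$, and every other part $P_i$ by a factor $s^{d_i}$. We show that polynomial partitioning then beats \eqref{split} by a factor of order $s$. We start from parts of size $O(u)$ and use this gain once for each part. For points and lines in the plane, ignoring constant factors in the arguments, the whole computation is
$$\ex(s^3,s^3)\lesssim s^2\ex(s,s^2)\lesssim s^4\ex(1,1).$$

\begin{prop}\label{scaling}
There is a positive integer $M=M(k,\vec d)$ with the following property. Let $j\in[k]$, let $s\in\{1,k,k^2,\dots\}$, and let $m_1,\dots,m_k\ge Mu$ be integers. If $n_j=sm_j$ and $n_i=s^{d_i}m_i$ for all $i\ne j$, then $\delta(\vec n)=O(\delta(\vec m)/s)$.
\end{prop}

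\begin{proof}
By symmetry take $j=k$. Put $\Delta=d_1+\dots+d_{k-1}$ and
$$z(s)=\ex(s^{d_1}m_1,\dots,s^{d_{k-1}}m_{k-1},sm_k).$$
We must show that $z(s)=O(s^\Delta z(1))$. It suffices to prove, for some constant $C\ge1$ and all $s\in\{k,k^2,\dots\}$, that
\begin{equation}\label{rec}
z(s)\le Cs^\Delta z(1)+(k-1)k^{\Delta-1}z(s/k),
\end{equation}
since $z(s)\le kCs^\Delta z(1)$ then follows by induction.

Take a hypergraph attaining $z(s)$, defined by $f_1,\dots,f_t$ and $\Phi$. By Lemma \ref{generic} we may assume that its parts are generic. For each $i<k$, Theorem \ref{GK} gives a nonzero polynomial $g_i$ on $\R^{d_i}$ of degree at most $s$ whose cells contain $O(m_i)$ points of $P_i$ each. When $d_i=1$ we choose $g_i$ explicitly: cut $P_i$ into consecutive runs of $m_i$ points, the last possibly shorter, and place one root strictly between each run and the next.

Call a point of $P_i$ \emph{bad} if it lies on $Z(g_i)$ or in a cell containing fewer than $u$ points of $P_i$. By genericity and Theorem \ref{cells}, $P_i$ has $O_{d_i}(us^{d_i})$ bad points. Since $m_i\ge Mu$, this is at most $(s/k)^{d_i}m_i$ once $M$ is large in terms of $k$ and $\vec d$. When $d_i=1$ only the last run can be bad, so there are at most $m_i$ bad points.

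\medskip
\noindent\textbf{Hyperedges with a bad point.} Apply \eqref{split} to the hyperedges through bad points of $P_i$. If $d_i\ge2$, their number is at most $k^{\Delta-d_i+1}z(s/k)\le k^{\Delta-1}z(s/k)$. If $d_i=1$, it is at most $s^{\Delta-d_i+1}z(1)=s^\Delta z(1)$. The sum over the $k-1$ values of $i$ is of the form allowed in \eqref{rec}.

\medskip
\noindent\textbf{Hyperedges with no bad point.} The polynomial $g_1(x_1)\cdots g_{k-1}(x_{k-1})$ on $\R^\Delta$ has degree at most $ks$, and its cells are the $O(s^\Delta)$ products $\Omega=\Omega_1\times\dots\times\Omega_{k-1}$ of cells of the $g_i$. We need only consider those with $|\Omega_i\cap P_i|\ge u$ for all $i<k$. For such a cell, let $Q_\Omega$ be the set of $q\in P_k$ that form a hyperedge with at least one point of the grid $\Omega\cap(P_1\times\dots\times P_{k-1})$.

Say that $q$ \emph{crosses} $\Omega$ if, for some $l$, the polynomial $f_l(\cdot,q)$ is not identically zero and has a zero in $\Omega$. By Theorem \ref{cells}, each $q$ crosses $O(s^{\Delta-1})$ cells. If $q\in Q_\Omega$ does not cross $\Omega$, then every $f_l(\cdot,q)$ has constant sign on the connected set $\Omega$, so $q$ forms a hyperedge with \emph{every} grid point in $\Omega$. As there is no $K_{u,\dots,u}$, fewer than $u$ vertices $q$ can do this. Hence
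$$\sum_\Omega|Q_\Omega|=O(s^{\Delta-1}\cdot sm_k+s^\Delta u)=O(s^\Delta m_k).$$
Since $|\Omega_i\cap P_i|=O(m_i)$, inequality \eqref{split} shows that $\Omega$ accounts for $O(1+|Q_\Omega|/m_k)\,z(1)$ hyperedges. The sum over $\Omega$ is $O(s^\Delta z(1))$, which proves \eqref{rec}.
\end{proof}

\begin{cor}\label{param}
Let $s_1,\dots,s_k\ge1$ be real numbers with $n_i\ge us_i\prod_{j\ne i}s_j^{d_i}$ for all $i\in[k]$. Then $\delta(\vec n)=O(1/(s_1\cdots s_k))$.
\end{cor}

\begin{proof}
Round each $s_i$ down to a power of $k$. This preserves the hypothesis and changes $s_1\cdots s_k$ by a factor of at most $k^k$. Start from $\delta(Mu,\dots,Mu)\le1$, and apply Proposition \ref{scaling} for $j=1,\dots,k$ in turn, with $s=s_j$. We obtain
$$\delta(\vec N)=O\Big(\frac1{s_1\cdots s_k}\Big),\qquad\text{where }\ N_i=Mus_i\prod_{j\ne i}s_j^{d_i}\le Mn_i.$$
Since $\lceil n_i/N_i\rceil\le(M+1)n_i/N_i$, inequality \eqref{split} gives $\delta(\vec n)\le(M+1)^k\delta(\vec N)$.
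\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu_i=n_i/u$, and let $r$ be the minimum of $R_I(\vec\nu)$ over all admissible $I$. Then $n_1\cdots n_k/r$ is one of the terms of $u^kF_{\vec d}(\vec n/u)$, so for \eqref{main-ineq} it suffices to show that $\delta(\vec n)=O(1/r)$. This is trivial if $r<1$, so assume $r\ge1$.

\medskip
\noindent\textbf{Choosing the parameters.} Let $I=\{i:r^{d_i}>\nu_i\}$. Since $r\le R_{\{i\}}(\vec\nu)=\nu_i$, every $i\in I$ has $d_i\ge2$. Set
$$s_i=(r^{d_i}/\nu_i)^{1/(d_i-1)}\quad\text{for }i\in I,\qquad s_i=1\quad\text{for }i\notin I.$$
Then for every $i\in[k]$,
\begin{equation}\label{choice}
s_i\ge1\qquad\text{and}\qquad\nu_i\ge r^{d_i}/s_i^{d_i-1}.
\end{equation}
Moreover $s_1\cdots s_k\le r$. This is clear if $I$ is empty. Otherwise $I$ is admissible and $\sum_{i\in I}d_i/(d_i-1)=\sigma_I+1$, so \eqref{def-R} gives
$$s_1\cdots s_k=r^{\sigma_I+1}/R_I(\vec\nu)^{\sigma_I}\le r.$$
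Increase $s_1$ until $s_1\cdots s_k=r$. This preserves \eqref{choice}, whose second inequality now reads $\nu_i\ge s_i\prod_{j\ne i}s_j^{d_i}$. Corollary \ref{param} gives $\delta(\vec n)=O(1/r)$, and \eqref{main-ineq} follows.

\medskip
\noindent\textbf{Points on varieties.} Now let $P_i$ lie on a variety $V_i$ as in the theorem, and allow constants to depend on $D$. Split each $V_i$ into $O(1)$ pieces by Theorem \ref{proj}(b). If some $e_i=0$, then $n_i=O(1)$, and $|\E|\le n_1\cdots n_k$ is at most a constant times the term $u\prod_{j\neq i}n_j$ indexed by $\{i\}$. So assume that all $e_i\ge1$.

Choose one piece $W_i$ of each $V_i$, together with its injective projection $\pi_i:W_i\to\R^{e_i}$. Let $S$ be the semi-algebraic set defining $H$. By Theorem \ref{proj}(a), the set
$$S'=(\pi_1\times\dots\times\pi_k)\big(S\cap(W_1\times\dots\times W_k)\big)\subset\R^{e_1+\dots+e_k}$$
has description complexity $O(1)$. By injectivity, the hypergraph that $S'$ defines on the sets $\pi_i(P_i\cap W_i)$ is isomorphic to the one that $H$ induces on the sets $P_i\cap W_i$. In particular it is $K_{u,\dots,u}$-free. By \eqref{main-ineq} in dimensions $\vec e$ and the monotonicity of $F_{\vec e}$, it has $O(u^kF_{\vec e}(\vec n/u))$ hyperedges. Summing over the $O(1)$ choices of pieces completes the proof.
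\end{proof}

\section{Applications}\label{sec:app}

The upper bounds in \cite[Section 5]{Do} use only the statement of the main theorem, so all of them hold without $\varepsilon$. For example, a $d\times n$ matrix with distinct columns has $O_d\big(n^{d-\frac{d}{d^2-d+1}}\big)$ unit $d\times d$ minors.

Theorem \ref{main} also lets $u$ grow with $n$. Suppose that $n\ge u$ points in the plane are given, and that the triples spanning a triangle with area in $[0.9,1.1]$ form a $K_{u,u,u}$-free hypergraph. Taking $k=3$ and $d_1=d_2=d_3=2$ shows that there are $O(u^{3/5}n^{12/5})$ such triples, with an absolute constant.

\section{Discussion}\label{sec:disc}

Do asked how her bound depends on $u$. The dependence in \eqref{main-ineq} is the one suggested by blowing up vertices, as discussed for points and lines in \cite{DoRep}. After the shift in Section \ref{sec:generic}, each vertex can be replaced by $w$ distinct nearby copies without changing the description complexity. A $K_{u,\dots,u}$-free hypergraph then becomes $K_{uw,\dots,uw}$-free, and both $|\E|$ and $u^kF_{\vec d}(\vec n/u)$ are multiplied by $w^k$. So whenever \eqref{main-ineq} is tight for $(u,\vec n)$, it is also tight for $(uw,w\vec n)$. Our argument does not address her other question, whether the exponents are tight for fixed $u$ when $k\ge3$.

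\end{document}
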